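\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\bU}{\bar U}
\newcommand{\tU}{\tilde U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Asymptotic stability and logarithmic drift of a standing viscous shock wave for the inflow and outflow problems of compressible viscous gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the compressible Navier--Stokes equations, full or barotropic, on the half line when the boundary state and the far field state form a shock of speed zero. For both the inflow and the outflow problem, we prove that a solution starting near a viscous shock profile far from the boundary is global and converges uniformly to the shifted profile. The shift is $\kappa^{-1}\log t+O(1)$, where $\kappa$ is the spatial decay rate of the profile on the side of the boundary. This extends to gas dynamics the scalar results of Liu--Yu and Nishihara. The theorem holds for all weak shocks. It also holds for spectrally stable shocks of any strength, where for the inflow problem of the full system we require a sign condition that is automatic if $\gamma\le2$.

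\section{Introduction}

A viscous and heat-conducting polytropic gas filling the half line $x>0$ obeys, in Eulerian coordinates,
\[
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\[1mm]
(\rho u)_t+(\rho u^2+p)_x=\mu u_{xx},\\[1mm]
\big(\rho(c_v\theta+\frac{u^2}2)\big)_t+\big(\rho u(c_v\theta+\frac{u^2}2)+pu\big)_x=\big(k\theta+\mu\frac{u^2}2\big)_{xx}.
\end{array}\right.\tag{1.1}
\]
The unknowns are the density $\rho>0$, the velocity $u$ and the temperature $\theta>0$. Here $p=R\rho\theta$, $c_v=R/(\gamma-1)$, and $\mu,k,R>0$, $\gamma>1$ are constants. We treat at the same time the barotropic system, which consists of the first two equations with $p=\rho^\gamma$, $\gamma\ge1$. For that system, everything that refers to the temperature is to be dropped. Put $z=(u,\theta)$, or $z=u$, and let $U$ be the vector of conserved quantities. Both systems read
\[
U_t+F(U)_x=\Phi(U)_{xx},\tag{1.2}
\]
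where $\Phi$ depends only on $z$ and has first component zero. We prescribe
\[
U(x,0)=U_0(x),\qquad U_0(x)\to U_+\quad(x\to\infty),\tag{1.3}
\]
and, for a constant state $U_-$, one of the boundary conditions
\[
\begin{array}{lll}
\mbox{inflow:}&(\rho,z)(0,t)=(\rho_-,z_-),&u_->0,\\[1mm]
\mbox{outflow:}&z(0,t)=z_-,&u_-<0.
\end{array}\tag{1.4}
\]

Matsumura \cite{M} classified the expected large-time behaviors in the barotropic case. When $U_-$ and $U_+$ are joined by a shock, the behavior depends on the sign of its speed. If the speed is negative, one looks for a stationary boundary layer; see \cite{MN2,KNZ} for the stability of such layers. If it is positive, a viscous shock leaves the boundary linearly in time, and the effect of the boundary decays exponentially. Stability in this case was proved by Huang--Matsumura--Shi \cite{HMS} for inflow, and recently by Kang--Oh--Wang \cite{KOW}, Huang--Lee--Oh \cite{HLO} and Kang--Kim--Lee \cite{KKL} for outflow.

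At speed zero the shock is driven only by the interaction of its exponentially small tail with the boundary, and this interaction is not integrable in time. Ward--Reyna \cite{WR} studied such motions for scalar equations by formal asymptotics. Liu--Yu \cite{LY} proved that the standing shock of the Burgers equation is stable and recedes like $\log t$, and Nishihara \cite{N} treated more general scalar laws. For systems, Zumbrun \cite{Z} analyzed the spectrum of stationary boundary layers close to a standing shock. To our knowledge, the large-time behavior at speed zero has remained open for the Navier--Stokes equations, even for weak barotropic shocks. The purpose of this paper is to determine it.

Our starting point is the scheme used by Fan--Matsumura \cite{FM} for composite waves, which goes back to Liu \cite{L} and Huang--Matsumura \cite{HM}. One splits the mass of the perturbation into a part along the jumps, which fixes the shifts, and a part that the shocks cannot absorb. The latter is removed by a diffusion wave, and the rest is estimated through its anti-derivative. Cross terms in the energy supply the dissipation of the hyperbolic variables. In our inflow problem the mass that cannot be absorbed grows like $\log t$, so no small diffusion wave can carry it. We remove it instead by a projection, and take the anti-derivative of the incoming acoustic component only. We bound this anti-derivative in $L^\infty$ without using any decay of the outgoing waves. A mass balance against a stationary solution of the adjoint problem then gives the law of motion. To allow strong shocks, we show by compactness that near the shock the perturbation is close to a finite-dimensional family of stationary solutions, and we control that family by fluxes measured away from the shock.

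Several tools are borrowed. We use the relative entropy \cite{D}, Kanel's estimate for the density \cite{K}, and spatial weights as in Kawashima--Matsumura \cite{KM}. Lemma 4.3 combines heat kernel weights (compare \cite{HLM}), Alinhac's ghost weight \cite{A}, and a space-time norm modeled on that of Koch--Tataru \cite{KT}. The outflow case of Proposition 2.3 is a linear counterpart of the contraction property of extremal shocks \cite{KV}.

Section 2 describes the profile and states the theorem. Section 3 derives the theorem from local existence and a priori estimates, and Section 4 proves those estimates.

\medskip
\noindent{\bf Notations:} Positive constants $c,C$ depend only on the gas and on the fixed profile, unless a subscript shows a further dependence. The $L^2$ and $H^1$ norms in space are $\|\cdot\|$ and $\|\cdot\|_1$. We write $A=DF$, $B=D\Phi$ and $[U]=U_+-U_-$. A subscript $\pm$ means evaluation at $U_\pm$, and $c_\pm=\sqrt{\gamma p_\pm/\rho_\pm}$ are the sound speeds.

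\section{Standing shock waves, law of motion and main theorem}

We assume that $U_\pm$ form a Lax shock of speed zero:
\[
F(U_-)=F(U_+),\qquad
\left\{\begin{array}{lll}
u_->c_-,&0<u_+<c_+&\mbox{(inflow)},\\[1mm]
-c_-<u_-<0,&u_+<-c_+&\mbox{(outflow)}.
\end{array}\right.\tag{2.1}
\]
The supersonic side is called upstream and the subsonic side downstream. Thus the boundary is upstream for inflow and downstream for outflow.

Let $\eta=-\rho(c_v\log\theta-R\log\rho)$ for the full system, and $\eta=\rho u^2/2+\rho\int_1^\rho p(r)r^{-2}dr$ for the barotropic one. Let $q$ be the entropy flux and $H=D^2\eta$. The matrices $HA$ and $HB$ are symmetric. The \emph{primitive components} $(\phi,\psi,\vartheta)$ of a vector $v$ at a state $U$ are its image under the differential of $U\mapsto(\rho,u,\theta)$. In these terms,
\[
v\cdot Hv=\frac R\rho\phi^2+\frac\rho\theta\psi^2+\frac{c_v\rho}{\theta^2}\vartheta^2,\qquad
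v\cdot HBv=\frac\mu\theta\psi^2+\frac k{\theta^2}\vartheta^2.\tag{2.2}
\]
In the barotropic case these forms are $p'\phi^2/\rho+\rho\psi^2$ and $\mu\psi^2$. The components of $D\eta$ other than the first are $(u/\theta,-1/\theta)$, or $u$, so they are an invertible function of $z$. We set
\[
q_\pm(v)=\tfrac12\,v\cdot H_\pm A_\pm v .
\]
By (2.1), $q_-$ is positive definite for inflow and $q_+$ is negative definite for outflow.

A standing profile $\bU(y)$ solves
\[
\Phi(\bU)'=F(\bU)-F(U_-),\qquad \bU(\pm\infty)=U_\pm.\tag{2.3}
\]
The first equation says that $m=\bar\rho\bar u\ne0$ is constant, and the others form an ODE for $\bar z$. By Gilbarg \cite{G}, a profile exists and is unique up to translation, $\bar u$ is decreasing, and $\bar\theta$ increases from upstream to downstream. The barotropic case is elementary. We fix one translate. The linearization of the ODE at either end state is
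\[
\mu\psi'=(m-p/u)\psi+R\rho\,\vartheta,\qquad k\vartheta'=p\psi+mc_v\vartheta,\tag{2.4}
\]
or $\mu\psi'=m(1-c_\pm^2/u_\pm^2)\psi$ in the barotropic case.

The off-diagonal entries in (2.4) are positive. Hence the eigenvalues are real and distinct, with $\psi\vartheta<0$ on the eigenvector of the smaller one and $\psi\vartheta>0$ on that of the larger. The determinant has the sign of $u_\pm^2-c_\pm^2$. So the downstream state is a saddle and the upstream state is a node. For inflow, both eigenvalues at $U_-$ are positive, and monotonicity forces the profile to leave $U_-$ along the eigenvector of the smaller one. Standard asymptotics at a hyperbolic rest point now give the following.

\begin{Proposition}
Let $\kappa$ be the smallest positive eigenvalue of the linearized profile equation at $U_-$. There are $\alpha\in(0,\kappa/4]$ and a vector $b$ with $A_-b=\kappa B_-b$ such that
\[
\begin{array}{ll}
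|\partial_y^j(\bU-U_\pm)|\le Ce^{-\alpha|y|}&(\pm y\ge0,\ 0\le j\le3),\\[1mm]
\bU-U_-=e^{\kappa y}b+O(e^{(\kappa+\alpha)y}),\quad|\bU'|\le Ce^{\kappa y}&(y\le0).
\end{array}\tag{2.5}
\]
The primitive components of $b$ at $U_-$ satisfy $\psi_b<0<\vartheta_b$ for inflow. They are all negative for outflow.
\end{Proposition}

The linearized operator on the whole line is $\cL v=(B(\bU)v)''-(A(\bU)v)'$, and $\cL\bU'=0$. We use the usual condition of spectral stability:
\[
\cL v=\lambda v\ \mbox{ has no nonzero solution in $H^1({\bf R})$ if }\ {\rm Re}\,\lambda\ge0,\ \lambda\ne0.\tag{S}
\]
It does not involve the boundary. Humpherys--Zumbrun \cite{HZ} proved (S) for all sufficiently weak shocks of a simple, genuinely nonlinear field of a dissipative symmetric hyperbolic-parabolic system. This covers both of our systems.

Next we define a row vector $\ell$ by
\[
\ell v=\big(Dp(U_+)-\rho_+c_+Du(U_+)\big)v\quad\mbox{(inflow)},\qquad
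\ell v=b\cdot H_-v\quad\mbox{(outflow)}.\tag{2.6}
\]
For inflow, $\ell A_+=-s\ell$ with $s=c_+-u_+>0$, so $\ell$ annihilates the outgoing characteristic directions. The shock will move approximately according to $\dot X=\beta e^{-\kappa X}$. The coefficient, and the solution starting from $X_0$, are
\[
\beta=\frac{\ell A_-b}{\ell[U]},\qquad X_*(t)=\frac1\kappa\log\big(e^{\kappa X_0}+\kappa\beta t\big).\tag{2.7}
\]
For the inflow problem of the full system, and only there, we assume
\[
(\gamma-1)(u_--u_+)\le c_+.\tag{2.8}
\]
This is clear for weak shocks. It holds for every shock if $\gamma\le2$. Indeed, $\rho_+/\rho_-<(\gamma+1)/(\gamma-1)$ gives
\[
(u_--u_+)^2=(p_+-p_-)(\rho_-^{-1}-\rho_+^{-1})<\frac{2c_+^2}{\gamma(\gamma-1)}.
\]
For $X_0\ge1$ we measure the data by
\[
E_0=\|U_0-\bU(\cdot-X_0)\|_1+\|(x-X_0)(U_0-\bU(\cdot-X_0))\|,
\]
\[
\varepsilon=E_0+e^{-\alpha X_0}\quad\mbox{(inflow)},\qquad
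\varepsilon=X_0^{1/2}E_0+e^{-\alpha X_0}\quad\mbox{(outflow)}.
\]

\begin{Theorem}
Consider the full or the barotropic system. Assume {\rm(2.1)} and {\rm(S)}, and also {\rm(2.8)} for the inflow problem of the full system. Then $\beta>0$, and there are $\varepsilon_0,C>0$ with the following property. If $U_0$ satisfies the boundary condition and $\varepsilon\le\varepsilon_0$, then {\rm(1.2)--(1.4)} has a unique global solution with
\[
U-U_+\in C([0,\infty);H^1),\qquad z_x\in L^2_{\rm loc}([0,\infty);H^1).
\]
There is a $C^1$ function $X(t)$ such that
\[
\|U(t)-\bU(\cdot-X(t))\|_1+|X(t)-X_*(t)|\le C\varepsilon\qquad(t\ge0),\tag{2.9}
\]
\[
\lim_{t\to\infty}\Big(\sup_{x\ge0}|U(x,t)-\bU(x-X(t))|+|\dot X(t)|\Big)=0.\tag{2.10}
\]
For the outflow problem we have in addition, as $t\to\infty$,
\[
X(t)-\kappa^{-1}\log(\kappa\beta t)\to0,\qquad
\|U(t)-\bU(\cdot-X(t))\|_1=O(t^{-1/2}\log t).\tag{2.11}
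\]
\end{Theorem}

\noindent{\bf Remarks.}
(1) For weak shocks, (S) and (2.8) both hold, so the theorem is unconditional. For strong shocks (S) is a hypothesis, as it is on the whole line \cite{MZ}. See \cite{MN1,HLaZ} for proofs for classes of strong barotropic shocks, and \cite{HLyZ} for numerical evidence for the full system. These works use Lagrangian coordinates.

(2) For outflow, (2.11) says that the limiting position is independent of the initial data. For inflow we determine the position up to $O(\varepsilon)$, and we do not claim that $X-X_*$ tends to zero.

(3) For inflow, $\int(\rho-\rho_+)dx$ is conserved. Hence $\int(\rho-\bar\rho(x-X))dx=(\rho_+-\rho_-)\kappa^{-1}\log t+O(1)$, and the anti-derivative of the whole perturbation is unbounded in time.

(4) Condition (2.8) is used only to obtain $\beta>0$. The threshold $\gamma=2$ also appears in the unstable inflow boundary layers of Serre--Zumbrun \cite{SZ}.

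\medskip
We finish this section with two algebraic facts. The first provides the test function for the mass balance.

\begin{Proposition}
We have $\ell[U]>0$ and $\beta>0$. There is a smooth row vector $Y(x)$, $x\ge0$, with
\[
(Y-\ell)A_-+Y'B_-=0,\qquad|Y-\ell|+|Y'|+|Y''|\le Ce^{-\kappa x}.\tag{2.12}
\]
For outflow $Y(0)=0$. For inflow all components of $Y(0)$ except the first vanish.
\end{Proposition}
\pf Let $U_{\rm u}$ and $U_{\rm d}$ be the upstream and downstream states. By the Rankine--Hugoniot relations, the primitive components of $U_{\rm u}-U_{\rm d}$ at $U_{\rm d}$ satisfy
\[
\phi=\rho_{\rm u}-\rho_{\rm d}<0,\qquad\rho_{\rm d}\psi=\rho_{\rm u}(u_{\rm u}-u_{\rm d}),
\]
\[
c_v\rho_{\rm d}\vartheta=\rho_{\rm u}\big(c_v(\theta_{\rm u}-\theta_{\rm d})+\tfrac12(u_{\rm u}-u_{\rm d})^2\big)
=-\rho_{\rm u}p_{\rm u}(\rho_{\rm u}^{-1}-\rho_{\rm d}^{-1})<0.
\]

For outflow this vector is $[U]$, and all its primitive components are negative. So are those of $b$. By (2.2), $\ell[U]>0$ and $\ell A_-b=\kappa\,b\cdot H_-B_-b>0$. By symmetry $\ell(A_--\kappa B_-)=0$, so we may take $Y=(1-e^{-\kappa x})\ell$.

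For inflow the vector is $-[U]$ and $\psi>0$, so (2.6) gives $\ell[U]>0$. Since $B_-b=(0,\mu\psi_b,\mu u_-\psi_b+k\vartheta_b)$, we find
\[
\kappa^{-1}\ell A_-b=\mu|\psi_b|\big(c_+-(\gamma-1)(u_--u_+)\big)+(\gamma-1)k\vartheta_b>0.
\]
In the barotropic case the right side is replaced by $\mu|\psi_b|c_+$. Let $\kappa_j\ge\kappa$ be the eigenvalues of the linearized profile equation at $U_-$. Its eigenvectors give vectors $b_j$ with $A_-b_j=\kappa_jB_-b_j$, whose $z$-components form a basis. Therefore the vectors $H_-b_j$, with the first component deleted, also form a basis. We take $Y=\ell-\sum_ja_je^{-\kappa_jx}\,{}^t(H_-b_j)$ and choose the $a_j$ to meet the condition at $x=0$.
\qed

Fix a real vector function $\chi_0\in C_c^\infty(-1,1)$ with $\int\bU'\cdot\chi_0\,dy=1$. Let $\cS$ be the space of $S\in H^1_{\rm loc}({\bf R})$ such that
\[
S'\in L^2,\qquad\int S\cdot\chi_0\,dy=0,\qquad\cL S+a\bU'=0\ \mbox{ for some constant }a.
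\]
Define the nonnegative form $Q_+(v)=(\ell v)^2$ for inflow, and $Q_+(v)=-q_+(v)$ for outflow.

\begin{Proposition}
The space $\cS$ is finite-dimensional, and its elements are determined by their restrictions to $(-1,1)$. Each $S\in\cS$ converges exponentially to limits $S_\pm$ at $\pm\infty$. There are constants $C_1,C_2>0$ such that, for real $S\in\cS$,
\[
\|S\|_{L^\infty}^2\le C_1q_-(S_-)+C_2Q_+(S_+).\tag{2.13}
\]
\end{Proposition}
\pf One integration gives
\[
(B(\bU)S)'-A(\bU)S+a\bU={\rm const}.\tag{2.14}
\]
Since $\bar u\ne0$, the first row expresses the density component through the $z$-components. The other rows form a linear ODE for the $z$-components. Its homogeneous part is the linearized profile equation, and its coefficients and source converge exponentially at $\pm\infty$. Thus $\cS$ is finite-dimensional. If $S=0$ on $(-1,1)$, then $a$ and the constant vanish, and so $S=0$ everywhere. Both limiting matrices are hyperbolic and $S=O(|y|^{1/2})$ at infinity. Hence $S$ converges exponentially, and
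\[
A_+S_+-A_-S_-=a[U].\tag{2.15}
\]
If $S_-=S_+=0$, then again $a$ and the constant in (2.14) vanish. The homogeneous solutions that decay downstream are the multiples of $\bU'$, so the orthogonality condition gives $S=0$.

To prove (2.13) it suffices, by compactness of the unit sphere of $\cS$, to show that $Q_+(S_+)=0$ and $q_-(S_-)\le0$ imply $S=0$. For inflow these conditions say that $\ell S_+=0$ and $S_-=0$. Applying $\ell$ to (2.15) gives $a=0$, and then $S_+=0$.

For outflow they give $S_+=0$, so $S_-=aU^\sharp$ with $A_-U^\sharp=-[U]$. We claim that all primitive components of $U^\sharp$ at $U_-$ are positive. In the barotropic case, direct solution gives
\[
(\phi,\rho_-\psi)=\frac{\rho_--\rho_+}{c_-^2-u_-^2}\,(-2u_-,\ c_-^2+u_-^2).
\]
For the full system, $U^\sharp$ is the derivative at $\sigma=0$ of the state $U(\sigma)$ behind a shock of speed $\sigma$ running into $U_+$. With $M=(\sigma-u_+)/c_+$, this state is given by
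\[
\frac\rho{\rho_+}=\frac{(\gamma+1)M^2}{(\gamma-1)M^2+2},\quad
u-u_+=\frac{2c_+(M-M^{-1})}{\gamma+1},\quad
\frac\theta{\theta_+}=\frac{(2\gamma M^2-\gamma+1)((\gamma-1)M^2+2)}{(\gamma+1)^2M^2}.
\]
All three have positive derivative in $M$, which proves the claim. The primitive components of $[U]$ are negative, so (2.2) gives $q_-(U^\sharp)=-\frac12U^\sharp\cdot H_-[U]>0$. Therefore $a=0$ and $S_-=0$.
\qed

\section{Reformulation around the moving profile and local existence}

Put $y=x-X(t)$. Fix a smooth function $\chi(y)$ with values in $[0,1]$, equal to $1$ for $y\le-2$ and to $0$ for $y\ge-1$. We set
\[
\tU=\bU(y)-\big(\bU(-X)-U_-\big)\chi(y),\qquad v=U-\tU,\qquad\zeta=z-\tilde z.
\]
Then $\tU=U_-$ at $x=0$. Hence $\zeta=0$ there, and for inflow $v=0$ there. The shift is determined by
\[
\int\big(U(X(t)+y,t)-\bU(y)\big)\cdot\chi_0(y)\,dy=0,\quad\mbox{that is,}\quad\int v\cdot\chi_0\,dy=0.\tag{3.1}
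\]
The $X$-derivative of the first integral is $1+O(\|v\|)$. So (3.1) defines a $C^1$ function $X$ as long as $v$ is small and $X$ is large. Initially,
\[
|X(0)-X_0|+\|v(0)\|_1+\|yv(0)\|\le C\varepsilon_1,\qquad\varepsilon_1:=E_0+e^{-\kappa X_0/2}\le\varepsilon.\tag{3.2}
\]

The residual $\cR=\partial_t|_x\tU+F(\tU)_x-\Phi(\tU)_{xx}$ equals $-\dot X\bU'+\cR_1$, where
\[
\cR_1=\dot X\big(\bU'(-X)\chi+(\bU(-X)-U_-)\chi'\big)+(F(\tU)-F(\bU))_y-(\Phi(\tU)-\Phi(\bU))_{yy}.
\]
This vanishes for $y\ge-1$. Since $e^{-\kappa X}\le e^{-\alpha|y|}$ for $-X<y<0$, (2.5) gives
\[
|\cR_1|\le Ce^{-\kappa X}(1+|\dot X|),\qquad|\cR|+|\cR_y|\le Ce^{-\alpha|y|}(|\dot X|+e^{-\kappa X}).\tag{3.3}
\]
In the variables $(y,t)$ the perturbation solves
\[
v_t=\dot Xv_y-(F(U)-F(\tU))_y+(\Phi(U)-\Phi(\tU))_{yy}+\dot X\bU'-\cR_1,\qquad y>-X(t).\tag{3.4}
\]
We shall use the quantities
\[
\Lambda=\int e^{-\alpha|y|}|v|^2dy,\qquad
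N^2=\Lambda+\|v_y\|^2+\|\zeta_{yy}\|^2+|v|^2\big|_{x=0}+e^{-2\kappa X},
\]
\[
I(T)=\sup_{0\le t\le T}\|v(t)\|_1^2+\int_0^TN^2dt,\qquad
\xi(t)=X(t)-X_0-\beta\int_0^te^{-\kappa X}d\tau .
\]
For small $v$ we have
\[
|\dot X|\le C\|v\|_{L^2(-1,1)}\le C\Lambda^{1/2},\qquad|v|^2\le C(1+|y|)N^2.\tag{3.5}
\]
The first bound follows by testing (3.4) with $\chi_0$, and the second by integrating $v_y$.

For inflow we also introduce the anti-derivative of the incoming component:
\[
V=(1-\chi)v,\qquad W(y,t)=-\int_y^\infty\ell V(y',t)\,dy'.\tag{3.6}
\]
Here $V$ is extended by zero to all $y\in{\bf R}$. To see that $W$ is well defined, note that $U_0-U_+\in L^1$ and
\[
U(t)-U_0=\partial_x\int_0^t\big(\Phi(U)_x-F(U)+F(U_+)\big)d\tau.\tag{3.7}
\]
The time integral and its $x$-derivative are continuous in $t$ with values in $L^2$. Hence the integral in (3.6) converges as an improper integral, and $W$ is continuous in $t$ with values in $L^\infty$.

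The local theory is standard. One solves the continuity equation along characteristics, which are transversal to the boundary, and a parabolic Dirichlet problem for $z$; see \cite{AKM}, and \cite{MN2,KOW,HLO} for the half line.

\begin{Proposition}{\rm(Local existence)}
Suppose that $U(t_0)-U_+\in H^1$, that $U(t_0)$ satisfies {\rm(1.4)}, and that $\rho(t_0),\theta(t_0)$ have a positive lower bound. Then there is a unique solution on $[t_0,t_0+t_*]$ with $U-U_+\in C(H^1)$ and $z_x\in L^2(H^1)$. The time $t_*>0$ depends only on the $H^1$ norm and on the lower bound.
\end{Proposition}

\begin{Proposition}{\rm(A priori estimates)}
Under the assumptions of Theorem {\rm2.1} there are $\delta,\varepsilon_0,C>0$ with the following property. Let $\varepsilon\le\varepsilon_0$. Suppose that the solution and the shift exist on $[0,T]$ and satisfy there
\[
I(T)\le\delta^2,\qquad|X-X_*|\le1,\qquad\mbox{and, for inflow,}\quad|W|\le\delta.\tag{3.8}
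\]
Then, on $[0,T]$,
\[
I(T)\le C\varepsilon^2,\qquad|\xi|\le C\varepsilon,\qquad\mbox{and, for inflow,}\quad|W|\le C\varepsilon.\tag{3.9}
\]
For outflow we also have $\|v(t)\|_1\le CX_*(t)t^{-1/2}$, and $\xi(t)$ has a limit at infinity if {\rm(3.8)} holds for every $T$.
\end{Proposition}

\noindent{\bf Proof of Theorem 2.1.} By the definition of $\xi$, we have $\frac d{dt}e^{\kappa(X-\xi)}=\kappa\beta e^{-\kappa\xi}$. Therefore
\[
e^{\kappa(X(t)-\xi(t))}=e^{\kappa X_0}+\kappa\beta\int_0^te^{-\kappa\xi}d\tau,\tag{3.10}
\]
which gives $|X-X_*|\le2\sup|\xi|$. For small $\varepsilon$, (3.8) holds strictly at $T=0$ by (3.2), and (3.9) improves it. Proposition 3.1 and a continuity argument give a global solution satisfying (3.9). Since $\|\tU-\bU\|_1\le CX^{1/2}e^{-\kappa X}$, we obtain (2.9).

By the equation, $\|\partial_t|_xv\|\le CN$, and $N\in L^2(0,\infty)$. Together with the $H^1$ bound, this makes $\|v(t)\|_{L^\infty}$ uniformly continuous. Also $\|v\|_{L^\infty}^4\le4\|v\|^2\|v_x\|^2$ is integrable in time. Hence $\|v\|_{L^\infty}\to0$, and (2.10) follows with (3.5). For outflow $\xi$ has a limit, so (3.10) gives $e^{\kappa X}/t\to\kappa\beta$. With the decay of $\|v\|_1$, this proves (2.11).
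\qed

\section{A priori estimates}

In this section we assume (3.8). The number $\delta$ is small, and $\varepsilon_0$ is chosen after $\delta$. In particular $X\ge X_0-1$ is as large as we need, and $e^{-\kappa X}\le\delta$. The energy identities are justified at our regularity by the usual mollification. We put
\[
P=\|v(0)\|_1^2+\int_0^Te^{-2\kappa X}dt .
\]
Since $\int_0^\infty e^{-2\kappa X_*}dt=e^{-\kappa X_0}/(\kappa\beta)$, we have $P\le C\varepsilon_1^2$. Lemmas 4.1--4.6 prove that $I(T)\le CP$, and Lemmas 4.7--4.8 control the shift.

Let $\hat\eta=\eta(U)-\eta(\tU)-D\eta(\tU)v$, which is comparable to $|v|^2$.

\begin{Lemma}
There is a function $J$ with
\[
J=q_\pm(v)+O\big(\delta|v|^2+|v||\zeta_y|+e^{-\alpha|y|}|v|^2\big)\qquad(\pm y>0)\tag{4.1}
\]
such that, for every bounded Lipschitz weight $w(y,t)\ge0$,
\[
\begin{aligned}
&\frac d{dt}\int w\hat\eta\,dy+c\int w|\zeta_y|^2dy+c\,w|v|^2\big|_{x=0}\\
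&\qquad\le\int(w_t\hat\eta+w_yJ)\,dy+C\int we^{-\alpha|y|}\big(|v|^2+\Lambda+e^{-2\kappa X}\big)dy.
\end{aligned}\tag{4.2}
\]
\end{Lemma}
\pf Set $\hat q=q(U)-q(\tU)-D\eta(\tU)(F(U)-F(\tU))$, $\pi=D\eta(U)-D\eta(\tU)$ and $\hat\Phi=\Phi(U)-\Phi(\tU)$. In the variables $(x,t)$, the relative entropy identity is
\[
\begin{aligned}
\hat\eta_t+(\hat q-\pi\cdot\hat\Phi_x)_x+\pi_x\cdot\hat\Phi_x
={}&(\pi-H(\tU)v)\cdot\Phi(\tU)_{xx}-H(\tU)v\cdot\cR\\
&-H(\tU)\tU_x\cdot\big(F(U)-F(\tU)-A(\tU)v\big).
\end{aligned}
\]
By (3.3) and (3.5), the right side is at most $Ce^{-\alpha|y|}(|v|^2+\Lambda+e^{-2\kappa X})$. The products $\pi\cdot\hat\Phi_x$ and $\pi_x\cdot\hat\Phi_x$ involve only $z$ and $\tilde z$. By (2.2),
\[
\pi_x\cdot\hat\Phi_x\ge c|\zeta_x|^2-Ce^{-\alpha|y|}|v|^2 .
\]
At $x=0$ we have $z=\tilde z$, so $\pi\cdot\hat\Phi_x=0$ and $\hat q=u_-\hat\eta$. The latter is at most $-c|v|^2$, because $u_-<0$ for outflow and $v=0$ for inflow. Multiplying by $w$ and integrating gives (4.2) with $J=\hat q-\pi\cdot\hat\Phi_x-\dot X\hat\eta$. Taylor's formula gives (4.1).
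\qed

\begin{Lemma}
There is a functional $\mathcal E(t)$, comparable to $\|v(t)\|_1^2$, such that
\[
\mathcal E'+cN^2\le C(\Lambda+e^{-2\kappa X}).\tag{4.3}
\]
In particular, for $0\le t'\le t\le T$,
\[
\|v(t)\|_1^2+\int_{t'}^tN^2d\tau\le Ce^{C(t-t')}\big(\|v(t')\|_1^2+P\big).\tag{4.4}
\]
\end{Lemma}
\pf We work in the variables $(x,t)$. In this proof $\phi=\rho-\tilde\rho$, $\zeta=(\psi,\vartheta)$ and $\mathsf D=\partial_t+u\partial_x$. The letter $f$ denotes any function bounded by $Ce^{-\alpha|y|}(|v|+|\dot X|+e^{-\kappa X})$, so that $\|f\|^2+\int|vf|\,dx\le C(\Lambda+e^{-2\kappa X})$. Put
\[
g=\mu(\tilde\rho^{-1}-\rho^{-1})_x=\mu\rho^{-2}\phi_x+f .
\]
The continuity equation implies $\rho\mathsf D\big((\rho^{-1})_x\big)=u_{xx}$. Subtracting the equations for $\tU$, we get
\[
\begin{aligned}
&\rho\mathsf Dg+\mu\psi_{xx}=f,\\
&\rho\mathsf D\psi+p_\rho\phi_x+p_\theta\vartheta_x-\mu\psi_{xx}=f,\\
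&c_v\rho\mathsf D\vartheta+p\psi_x-k\vartheta_{xx}=\mu\psi_x(\psi_x+2\tilde u_x)+f.
\end{aligned}\tag{4.5}
\]
Multiply the first equation by $g+\psi$ and the second by $g$, add, and integrate. The terms $g\psi_{xx}$ cancel. The only boundary term on the right is $\frac12\rho ug^2|_{x=0}$, which is nonpositive for outflow. For inflow, $\rho_t=0$ at $x=0$ and $\tilde\rho\tilde u$ is constant, so $u_-\phi_x+\rho_-\psi_x=0$ there. The boundary term is then at most $C\|\psi_x\|\|\psi_{xx}\|$. In both cases
\[
\frac d{dt}\int\rho\Big(\frac{g^2}2+g\psi\Big)dx+c\|\phi_x\|^2
\le C\big(\|\zeta_x\|^2+\|\zeta_x\|\|\zeta_{xx}\|+\Lambda+e^{-2\kappa X}\big).\tag{4.6}
\]
Next multiply the last two equations of (4.5) by $-\psi_{xx}/\rho$ and $-\vartheta_{xx}/(c_v\rho)$. We have $\zeta_t=0$ at $x=0$, and $\|\psi_x\|_{L^4}^4\le2\|\psi_x\|^3\|\psi_{xx}\|$. Hence
\[
\frac d{dt}\|\zeta_x\|^2+c\|\zeta_{xx}\|^2\le C\big(\|(\phi_x,\zeta_x)\|^2+\Lambda+e^{-2\kappa X}\big).\tag{4.7}
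\]
Add to (4.6) a small multiple of (4.7), and then a large multiple of (4.2) with $w=1$. This gives (4.3). Since $\Lambda\le C\mathcal E$, Gronwall's inequality gives (4.4).
\qed

The constant in front of $\Lambda$ in (4.3) is not small, so $\int\Lambda\,dt$ must be estimated separately. For inflow this requires the anti-derivative, to which we now turn.

Let $r_1$ be a right eigenvector of $A_+$ for the eigenvalue $-s$. Since $\ell$ is a multiple of ${}^t(H_+r_1)$, (2.2) gives $\nu:=\ell B_+r_1/\ell r_1>0$. The row vector $\ell B_+-\nu\ell$ annihilates $r_1$, so we can choose a row vector $\ell_1$ with
\[
\ell_1(A_++s)=\ell B_+-\nu\ell.\tag{4.8}
\]
Multiplying (3.4) by $1-\chi$, we obtain on the whole line
\[
V_t+A_+V_y-B_+V_{yy}=(\dot XV+Q_1+Q_{2y}+G_1)_y+G_0,
\]
where
\[
Q_1=-F(U_++V)+F(U_+)+A_+V,\qquad Q_2=\Phi(U_++V)-\Phi(U_+)-B_+V .
\]
The terms $G_0,G_1$ collect the residual, the cutoff errors and the errors from replacing $\tU$ by $U_+$. They are supported in $y\ge-2$ and bounded by $Ce^{-\alpha|y|}(|v|+|v_y|+N)$. By (4.8), the function $Z=W+\ell_1V$ satisfies
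\[
Z_t-sZ_y-\nu Z_{yy}=h_0+h_{1y}+h_2+h_{3y},\tag{4.9}
\]
where
\[
\begin{array}{ll}
h_0=\ell(\dot XV+Q_1),&h_1=\ell Q_2+\ell_1(\dot XV+Q_1),\\[1mm]
h_2=\ell_1G_0+\ell G_1-\int_y^\infty\ell G_0\,dy',\quad&h_3=\ell_1\big((B_+-\nu)V_y+Q_{2y}+G_1\big).
\end{array}
\]
Fix $0<\alpha'<\min(\alpha/2,s/\nu)$. Then
\[
|h_0|\le C(|V|+|\dot X|)|V|,\quad|h_{0y}|+|h_{1y}|\le C(|V|+|\dot X|)|V_y|,\quad\|e^{\alpha'y}h_2\|+\|h_3\|\le CN.\tag{4.10}
\]

Let $\Gamma(y,\sigma)=(4\pi\nu\sigma)^{-1/2}\exp(-(y-s\sigma)^2/(4\nu\sigma))$. For $\sigma\ge1$ and $j\le2$, direct computation gives
\[
\|\partial_y^j\Gamma(\sigma)\|\le C\sigma^{-\frac14-\frac j2},\qquad
\|e^{-\alpha'y}\partial_y^j\Gamma(\sigma)\|\le Ce^{-c\sigma},\qquad
\int_0^\infty\Gamma(y,\sigma')\,d\sigma'\le\frac1s.\tag{4.11}
\]
For $t\in[0,T]$, $y_0\ge0$ and $\sigma_0\ge1$, consider the kernel
\[
K(y,\tau)=\Gamma(y-y_0,\ t-\tau+\sigma_0),\qquad0\le\tau\le t.
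\]
It solves the adjoint equation $K_\tau=sK_y-\nu K_{yy}$. We write $\iint$ for integration in $y$ and over $0<\tau<t$. Uniformly in the parameters, $K\le C$, $\int K\,dy=1$ and $\iint K_y^2\le C$. Define the finite quantities
\[
\cC=\sup_{t,y_0,\sigma_0}\iint K|V|^2,\qquad\cW=\sup_{y\in{\bf R},\,t\le T}|W| .
\]

\begin{Lemma}
For inflow, $\cC\le C\delta^2$ and $\cW\le C(\varepsilon_1+I(T)^{1/2})$.
\end{Lemma}
\pf Write $I=I(T)$. From (4.10) and (4.11),
\[
\iint\big(K|h_0+h_{1y}+h_2|+|K_y||h_3|\big)\le C(\cC+I^{1/2}),\qquad\iint Kh_3^2\le CI.\tag{4.12}
\]
Multiply (4.9) by $KZ$ and integrate. By (4.12),
\[
\nu\iint KZ_y^2\le\tfrac12\sup Z^2+C(\cC+I^{1/2})\sup|Z|+CI^{1/2}\Big(\iint KZ_y^2\Big)^{1/2}.
\]
Since $|Z|\le\cW+CI^{1/2}\le C\delta$ and $Z_y=\ell V+\ell_1V_y$, it follows that
\[
\iint K(\ell V)^2\le C(\cW^2+I+\delta\cC).\tag{4.13}
\]

The outgoing components cross the path of $K$ transversally. To use this, take $w=\int_y^\infty K\,dy'$ in (4.2). Then $w_y=-K$ and $w_\tau=-sK+\nu K_y$. As $\hat\eta=0$ at $x=0$, we get
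\[
\iint K(s\hat\eta+J)\le CI-\nu\iint K\hat\eta_y\le CI+C\iint K|v||v_y|.
\]
Since $-s$ is the smallest eigenvalue of $A_+$, the matrix $H_+(A_++s)$ is nonnegative, and its kernel is spanned by $r_1$. Thus (4.1) gives, for $y>0$,
\[
s\hat\eta+J\ge c|v|^2-C(\ell V)^2-C|\zeta_y|^2-Ce^{-\alpha y}|v|^2 .
\]
The region $y<0$ contributes $O(I)$, by (3.5) and the bound $\int_{y<0}(1+|y|)K\,dy\le C$. Hence
\[
\iint K|v|^2\le C\iint K(\ell V)^2+CI .
\]
Insert (4.13), take the supremum, and absorb $C\delta\cC$. This gives
\[
\cC\le C(\cW^2+I)\le C\delta^2.\tag{4.14}
\]

Finally, multiply (4.9) by $K$ with $\sigma_0=1$. By (4.12),
\[
\Big|\int\Gamma(y-y_0,1)Z(y,t)\,dy\Big|\le\|Z(0)\|_{L^\infty}+C(\cC+I^{1/2}).
\]
The integral differs from $W(y_0,t)$ by $O(\|v\|)$. Also $W(y,t)=W(0,t)+O(\|v\|)$ for $y<0$. By (3.2) and (4.14), $\cW\le C(\varepsilon_1+\cW^2+I^{1/2})$. Since $\cW\le\delta$, the lemma follows.
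\qed

We return to both problems. Let $\Pi v\in\cS$ be the element whose restriction to $(-1,1)$ is the $L^2(-1,1)$-orthogonal projection of $v$ onto the restrictions of $\cS$. For $r\ge2$ put
\[
d(v)=\|v-\Pi v\|_{L^2(-2r,2r)} .
\]

\begin{Lemma}
One can fix $r$ so that, for small $\delta$ and every $t_1\in[0,T]$,
\[
\|v(t_1)\|_1^2+\int_0^{t_1}N^2dt\le C\Big(P+\int_0^{t_1}d(v)^2dt\Big).\tag{4.15}
\]
\end{Lemma}
\pf The constants in this proof do not depend on $r$. Let $S=\Pi v(t)$ and $d=d(v(t))$. By Proposition 2.3, $|S|\le CN$, and $|S-S_\pm|\le Ce^{-c|y|}N$ for $\pm y>0$. Put
\[
\mathcal B=P+(\delta+r^{-1/2})\int_0^{t_1}N^2dt+\int_0^{t_1}d^2dt .
\]
We claim that
\[
\int_0^{t_1}q_-(S_-)\,dt\le C\mathcal B,\qquad\int_0^{t_1}Q_+(S_+)\,dt\le C\mathcal B.\tag{4.16}
\]

In (4.2), take $w=1$ for $y\le-2r$, $w=0$ for $y\ge-r$, and $w$ linear in between. By (3.5), the last term of (4.2) is $O(e^{-\alpha r/2}N^2)$. Writing $v=S+(v-S)$ in (4.1) and using the Cauchy--Schwarz inequality, we find
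\[
-\int w_yJ\,dy=\frac1r\int_{-2r}^{-r}J\,dy=q_-(S_-)+O\big((\delta+r^{-1/2})N^2+d^2\big).
\]
Integration in time gives the first bound in (4.16). The reflected weight gives the second bound for outflow.

For inflow we use $K$ with $y_0=0$ and $\sigma_0=r/s\ge1$. Set $j(t)=\int\Gamma(y,\sigma_0)Z_y(y,t)\,dy$. The Gaussian $\Gamma(\cdot,\sigma_0)$ has mass one and $L^2$ norm $O(r^{-1/4})$. Its integral against $1+|y|$ outside $[r/2,2r]$ is $O(e^{-cr})$. Therefore
\[
|j(t)-\ell S_+|\le C(d+r^{-1/4}N).\tag{4.17}
\]
Testing the $y$-derivative of (4.9) with $K$ gives
\[
j(t)=\int\Gamma(y,t+\sigma_0)Z_y(y,0)\,dy+\iint(Kh_{0y}-K_yh_{1y})+\iint(K_{yy}h_3-K_yh_2)=:j_1+j_2+j_3 .
\]
By Jensen's inequality and the last bound in (4.11), $\int_0^{t_1}j_1^2dt\le s^{-1}\|Z_y(0)\|^2\le CP$. By (4.10) and Lemma 4.3,
\[
j_2^2\le C\Big(\iint K(|V|^2+\dot X^2)\Big)\Big(\iint\Big(K+\frac{K_y^2}K\Big)|V_y|^2\Big)
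\le C\delta^2\iint\Big(K+\frac{K_y^2}K\Big)|V_y|^2 .
\]
Here $K+K_y^2/K$ is at most a constant times the kernel $K$ with $\nu$ replaced by $2\nu$. Its integral with respect to $t$ is therefore bounded, and Fubini's theorem gives $\int_0^{t_1}j_2^2dt\le C\delta^2\int_0^{t_1}N^2dt$. Finally, (4.10) and (4.11) give
\[
|j_3(t)|\le C\int_0^t(t-\tau+\sigma_0)^{-5/4}N(\tau)\,d\tau .
\]
By Young's inequality, $\int_0^{t_1}j_3^2dt\le Cr^{-1/2}\int_0^{t_1}N^2dt$. With (4.17), this completes the proof of (4.16).

Now $\Lambda\le C(\|S\|_{L^\infty}^2+d^2+e^{-\alpha r}N^2)$. So (2.13) and (4.16) yield $\int_0^{t_1}\Lambda\,dt\le C\mathcal B$. We insert this into the time integral of (4.3), and choose $r$ large and $\delta$ small.
\qed

From now on $r$ is fixed. The next lemma is the only place where (S) is used.

\begin{Lemma}
For every $\epsilon>0$ there are $L>2r$ and $C_\epsilon>0$ with the following property. If ${\rm Re}\,\lambda\ge0$, $a\in{\bf C}$, and $f\in H^1(-L,L)$ satisfies $\int f\cdot\chi_0\,dy=0$, then
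\[
d(f)^2\le\epsilon\big(\|f\|_{L^2(-1,1)}^2+\|f'\|_{L^2(-L,L)}^2\big)+C_\epsilon\|\lambda f-\cL f-a\bU'\|_{H^{-2}(-L,L)}^2.\tag{4.18}
\]
\end{Lemma}
\pf Otherwise, for each large integer $n$ there is a counterexample $(\lambda_n,a_n,f_n)$ with $L=C_\epsilon=n$. Normalize the expression in parentheses to be $1$. Then $d(f_n)$ is bounded, so $\lambda_nf_n-\cL f_n-a_n\bU'\to0$ in distributions. Testing with $\chi_0$ shows that $a_n$ is bounded. Along a subsequence, $a_n\to a$ and $f_n\to f$ locally uniformly, where
\[
f'\in L^2({\bf R}),\qquad\int f\cdot\chi_0\,dy=0,\qquad d(f)^2\ge\epsilon .
\]
If $\lambda_n$ is unbounded, division by $\lambda_n$ gives $f=0$, which is impossible. So we may assume $\lambda_n\to\lambda$, and then $\lambda f=\cL f+a\bU'$. If $\lambda=0$, then $f\in\cS$ and $d(f)=0$, which is also impossible.

Suppose that $\lambda\ne0$. Both $(A(\bU)f)'$ and $(B(\bU)f)'$ lie in $L^2$, so the equation gives $f\in H^{-1}({\bf R})$. Since $f'\in L^2$, we get $f\in H^1({\bf R})$. The function $f-(a/\lambda)\bU'$ lies in the kernel of $\cL-\lambda$, so it vanishes by (S). The orthogonality condition gives $a=0$, and hence $f=0$. This is again a contradiction.
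\qed

\begin{Lemma}
For small $\delta$ we have $I(T)\le CP\le C\varepsilon_1^2$. For outflow, moreover,
\[
\|v(t)\|_1^2\le C\|v(t_0)\|_1^2+C\int_{t_0}^te^{-2\kappa X}d\tau\qquad(0\le t_0\le t\le T).\tag{4.19}
\]
\end{Lemma}
\pf Let $\epsilon$ be small, let $L$ be given by Lemma 4.5, and assume $X_0-1>L$. On $(-L,L)$, equation (3.4) and the bounds (3.3), (3.5) give
\[
v_t-\cL v-\dot X\bU'=h,\qquad\|h\|_{H^{-2}(-L,L)}\le C_\epsilon(\delta N+e^{-\kappa X}),\qquad\|v\|_{L^2(-L,L)}\le C_\epsilon N.\tag{4.20}
\]
We shall apply (4.18) after a Fourier transform in time. A direct cutoff at $t=T$ would produce a term that cannot be absorbed. We therefore use a weight whose decay rate increases slowly.

Let $M$ be a large constant. If $T\le M^3$, the bound $I(T)\le C_MP$ follows from (4.4). Otherwise put
\[
T'=T-M^3,\qquad\omega(t)=\exp\big(-(t-T')_+^2/M^2\big),\qquad\mathcal J=\int_0^T\omega^2d(v)^2dt .
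\]
Average (4.15) in $t_1$ against the probability measure made of $-(\omega^2)'dt_1$ on $[0,T]$ and the mass $\omega(T)^2$ at $T$. Using also (4.15) for $t_1\le T'$, we obtain
\[
I(T')+\int_0^T\omega^2N^2dt\le C(P+\mathcal J),\tag{4.21}
\]
with $C$ independent of $\epsilon$ and $M$.

Fix $\chi_1\in C_c^\infty(-1,1)$ with $\int\chi_1^2=1$. For $\tau\in{\bf R}$ set
\[
\omega_\tau(t)=M^{-1/2}\chi_1\Big(\frac{t-\tau}M\Big)\,\omega(t)\min(1,t,T-t)_+,\qquad\lambda_\tau=\frac{2(\tau-T')_+}{M^2}\ge0 .
\]
Let $E=[0,1]\cup[T-1,T]$. For $t\in[0,T]$ we have $\int\omega_\tau(t)^2d\tau\le\omega(t)^2$, with equality outside $E$. Also $\omega'(t)=-\lambda_t\omega(t)$, and $|\lambda_\tau-\lambda_t|\le2/M$ when $|t-\tau|\le M$. Hence
\[
\int|\omega_\tau'(t)+\lambda_\tau\omega_\tau(t)|^2d\tau\le C\omega(t)^2\big(M^{-2}+{\bf1}_E(t)\big).
\]
By (4.20),
\[
(\partial_t+\lambda_\tau-\cL)(\omega_\tau v)-\omega_\tau\dot X\bU'=\omega_\tau h+(\omega_\tau'+\lambda_\tau\omega_\tau)v .
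\]
Take the Fourier transform in $t$ and apply (4.18) on the line ${\rm Re}\,\lambda=\lambda_\tau$. The orthogonality condition holds by (3.1). Use Plancherel's theorem and integrate in $\tau$. On $E$ use $d(v)\le C\|v\|$. The result is
\[
\mathcal J\le\big(C\epsilon+C_\epsilon(\delta^2+M^{-2})\big)\int_0^T\omega^2N^2dt+C_\epsilon P+C_\epsilon\int_E\omega^2\|v\|^2dt .
\]
By (4.4), the last integral is at most $CP+Ce^{CM^3-M^4}(I(T')+P)$. Now choose first $\epsilon$ small, then $M$ large, then $\delta$ small. By (4.21) we get $\mathcal J\le\frac12\mathcal J+CP$. Thus $I(T')\le CP$, and (4.4) on $[T',T]$ gives $I(T)\le CP$.

For outflow, Lemma 4.3 was not used. The argument needed only that $\|v\|_1$ is small and $X$ is large. It therefore applies on any interval $[t_0,t]$, which gives (4.19).
\qed

By Lemmas 4.3 and 4.6, $\cW\le C\varepsilon_1$ for inflow. It remains to control the shift. We first bound the relevant component of the mass.

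\begin{Lemma}
We have $|\int\ell v\,dy|\le C\varepsilon$ on $[0,T]$. For outflow, $\|v(t)\|_1\le CX_*(t)t^{-1/2}$, and $\|v(t)\|_{L^1}\to0$ if {\rm(3.8)} holds for all $T$.
\end{Lemma}
\pf Let $\hat y=|y|$ upstream and $\hat y=0$ downstream. In (4.2) take $w=(L_1+\min(\hat y,n))^2$. The form $q_\mp$ is definite upstream, with sign opposite to that of $w_y$. So (4.1) gives
\[
w_yJ\le|w_y|\big(-c|v|^2+C|\zeta_y|^2+Ce^{-\alpha|y|}|v|^2\big).
\]
Since $|w_y|\le2w/L_1$, the term with $\zeta_y$ is absorbed when $L_1$ is a large constant. The terms with $e^{-\alpha|y|}$ are $O(N^2)$ by (3.5), uniformly in $n$. Let $n\to\infty$, and use (3.2) and Lemma 4.6. We obtain
\[
\sup_{t\le T}\|(1+\hat y)v\|^2+\int_0^T\!\!\int_{\hat y>0}|v|^2dy\,dt\le C\varepsilon_1^2.\tag{4.22}
\]
Consequently
\[
\int_{\hat y>0}|v|\,dy\le C\|v\|^{1/2}\|\hat yv\|^{1/2}\le C\varepsilon_1^{1/2}\|v\|^{1/2}\le C\varepsilon_1.\tag{4.23}
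\]
For inflow, the downstream part of $\int\ell v\,dy$ is $-W(0,t)=O(\varepsilon_1)$, and the proof is complete.

For outflow, the downstream region is $-X<y<0$, and (3.5) gives $\int_{-X}^0|v|^2dy\le CX^2N^2$. With (4.22), this yields $\int_0^t\|v\|_1^2d\tau\le CX_*(t)^2$. Hence $\|v(t_0)\|_1^2\le CX_*(t)^2/t$ for some $t_0\in[t/2,t]$. Since $e^{-\kappa X(\tau)}\le C/\tau$, (4.19) gives the asserted decay. Therefore
\[
\int_{-X}^0|v|\,dy\le CX_*^{1/2}\min\big(\varepsilon_1,X_*t^{-1/2}\big).
\]
For $t\le e^{\kappa X_0}$ the right side is at most $CX_0^{1/2}\varepsilon_1\le C\varepsilon$. For $t\ge e^{\kappa X_0}$ it is at most $C(\log t)^{3/2}t^{-1/2}\le Ce^{-\alpha X_0}$, and it tends to zero. Together with (4.23), this proves the lemma.
\qed

\begin{Lemma}
We have $|\xi|\le C\varepsilon$ on $[0,T]$. For outflow, $\xi(t)$ has a limit at infinity if {\rm(3.8)} holds for all $T$.
\end{Lemma}
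\pf With $Y$ from Proposition 2.2, set
\[
\mathcal M(t)=\int_0^\infty Y(x)\big(U(x,t)-U_+\big)dx .
\]
The integral converges by (3.7). Insert $U=\tU+v$ and use (2.5) and (2.12). For a constant $\mathcal M_0$ depending only on the profile,
\[
\mathcal M=-\ell[U]\,X+\mathcal M_0+\int\ell v\,dy+O\big(\|v\|+Xe^{-\kappa X}\big).\tag{4.24}
\]

We compute $\mathcal M'$ from (3.7), integrating by parts twice. The first boundary term is $Y(0)(F(U)-F(U_-)-\Phi(U)_x)$ at $x=0$. It vanishes for outflow because $Y(0)=0$. For inflow it is a multiple of $\rho u-\rho_-u_-=0$. The second boundary term vanishes because $\Phi(U)=\Phi(U_-)$ at $x=0$. Thus
\[
\mathcal M'=\mathcal F[U]:=\int_0^\infty\Big\{Y'\big(F(U)-F(U_-)\big)+Y''\big(\Phi(U)-\Phi(U_-)\big)\Big\}dx .
\]
By (2.12), $Y'A_-+Y''B_-=0$, so the integrand has no term linear in $U-U_-$. Writing $\bU$ for $\bU(x-X)$, we deduce
\[
|\mathcal F[U]-\mathcal F[\bU]|\le C\int_0^\infty e^{-\kappa x}\big(|\bU-U_-||U-\bU|+|U-\bU|^2\big)dx
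\le C\big(X^{3/2}e^{-\kappa X}N+N^2\big).
\]
For the first term we used $|\bU-U_-|\le C\min(1,e^{\kappa y})$ and $|U-\bU|\le C(1+|y|)^{1/2}N$. For the second we used $|U-\bU|\le C(1+x)^{1/2}N$, which follows by integrating $v_x$ from the boundary.

By (2.3), the integrand of $\mathcal F[\bU]$ is the derivative of $Y'(\Phi(\bU)-\Phi(U_-))$. Hence
\[
\mathcal F[\bU]=-Y'(0)\big(\Phi(\bU(-X))-\Phi(U_-)\big)=-Y'(0)B_-b\,e^{-\kappa X}+O(e^{-(\kappa+\alpha)X}).
\]
Now $Y(0)A_-b=\kappa Y(0)B_-b=0$, so (2.12) gives $Y'(0)B_-b=\ell A_-b=\beta\,\ell[U]$. Altogether,
\[
\mathcal M'=-\ell[U]\,\beta e^{-\kappa X}+O\big(N^2+e^{-(\kappa+\alpha)X}\big).\tag{4.25}
\]
The error has $L^1(0,T)$ norm at most $C\varepsilon$, by Lemma 4.6 and the identity $\int_0^\infty e^{-(\kappa+\alpha)X_*}dt=e^{-\alpha X_0}/(\alpha\beta)$. Integrate (4.25) and compare with (4.24). Lemma 4.7 and (3.2) then give $|\xi|\le C\varepsilon$. For a global outflow solution, the last two terms of (4.24) tend to zero and the error in (4.25) is integrable on $(0,\infty)$. Hence $\xi$ converges.
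\qed

Lemmas 4.3 and 4.6--4.8 contain all the assertions of Proposition 3.2. Theorem 2.1 is therefore proved.

\end{document}
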